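\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\phantom{zzz}\hfill{$\square$}\smallskip}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\R}{{\mathbb{R}}}

\title{Lattices of high design strength.\\
A converse to Venkov's theorem up to dimension 48.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions $2\le n\le 48$, the minimal vectors of a lattice form a spherical
10-design if and only if the lattice is similar to the Leech lattice or to an
extremal even unimodular lattice of dimension 48. They never form a 12-design.
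For $2\le n\le 32$ the 8-design property already characterises the Leech lattice.
\end{abstract}

\section{Introduction.}

The quality of the sphere packing defined by a lattice $\Lambda\subset\R^n$ is
measured by
$$\gamma(\Lambda):=\min(\Lambda)/\det(\Lambda)^{1/n},$$
where $\min(\Lambda)$ is the least norm $(x,x)$ of a nonzero vector of $\Lambda$.
The largest value of $\gamma$ is the Hermite constant $\gamma_n$.
Venkov \cite{Venkov} found that an even distribution of the minimal vectors
forces local optimality. If they form a spherical 4-design, in which case
$\Lambda$ is called strongly perfect, then $\gamma$ has a local maximum at
$\Lambda$. Nebe and Venkov \cite{dim12} carried the classification of these
lattices up to dimension 12. In dimension 32 there are millions of them, even of
strength 7 (see the survey \cite{survey}).

Beyond strength 7 examples are rare. By a theorem of Venkov \cite{V}, the minimal
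vectors of an extremal even unimodular lattice of dimension $24m$, that is, one
of minimum $2m+2$, form an 11-design. This applies to the Leech lattice, to the
extremal lattices of dimension 48 and to Nebe's lattice of dimension 72
\cite{dim72}. Two questions arise.
Does a design of such strength force a lattice to be one of those in Venkov's
theorem? And can the minimal vectors of a lattice of dimension $n\ge 2$ form a
12-design? The second question is difficult even for extremal lattices
\cite{BKST}.

Earlier classifications go in two directions. Martinet \cite{Martinet} and Nossek
\cite{Nossek} consider integral lattices of small minimum, so that only a few
scalar products occur between minimal vectors. Nossek shows, for instance, that
in dimension $n\geq 2$ an integral lattice of minimum at most 7 and strength 9 is
extremal even unimodular of dimension 24 or 48, and that strength 13 is
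impossible for minimum at most 11. Without such an arithmetic assumption, Nebe
and Venkov \cite{6des} determined the lattices generated by a 6-design of
minimal vectors for $n\le 24$, $n\ne 23$.

We answer both questions up to dimension 48, for arbitrary lattices.

\vspace{.4cm}
\noindent
{\bf Theorem.} (see Theorems \ref{main8} and \ref{main10} and Corollary \ref{no12})
{\it Let $\Lambda$ be a lattice of dimension $2\le n\le 48$.
\begin{itemize}
\item[(a)] The minimal vectors of $\Lambda$ form a $10$-design if and only if
$n\in\{24,48\}$ and $\Lambda$ is similar to an extremal even unimodular lattice.
\item[(b)] If $n\le 32$ and they form an $8$-design, then $\Lambda$ is similar to
the Leech lattice.
\item[(c)] They do not form a $12$-design.
\end{itemize}}
\vspace{.2cm}

So in this range a geometric condition on a single layer implies evenness,
self-duality and the value of the packing density.

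As in \cite{dim12}, the proof studies the scalar products of the minimal vectors
with a shortest vector $\alpha$ of the dual lattice. No list of possible kissing
numbers is needed, however. The main tool is Lemma \ref{key}. It says that a short
dual vector either has only small scalar products, or is a multiple of a minimal
vector. In the first case the norm of $\alpha$ is a rational zero of an explicit
polynomial, and this is impossible except in dimension 26. In the second case
the dimension is 24 or 48 and the kissing number is determined. Dimensions 26 and
32 are excluded by separate arguments. In dimension 48 we show that the dual
lattice is even. Theta series then make its own minimal vectors an 11-design, and
counting vectors identifies the lattice with its dual.

Apart from the published bounds on $\gamma_n$ in Section \ref{not}, all
calculations can be checked by hand. We do not decide whether 12-designs of
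minimal vectors exist in higher dimensions. For general $n$ we only prove that
the strength is $O(n/\log n)$ (Proposition \ref{large}).

\section{General equations.}

\subsection{Notation and bounds.}\label{not}

For a lattice $\Lambda\subset\R^n$ let $\Lambda^*$ be the dual lattice and
$Y:=\Lambda_{\min}$ the set of minimal vectors. Let $X$ contain one vector from
each pair $\pm y\in Y$, and put $s:=|X|$. The set $Y$ is a {\sf $t$-design} if
every polynomial of degree $\le t$ has the same mean on $Y$ as on the sphere
containing $Y$ \cite{DGS}. Since $Y=-Y$, a $2k$-design is a $(2k+1)$-design.
A plane lattice has at most 6 minimal vectors, and these are not an 8-design.
So we assume $n\ge3$ throughout.

Unless stated otherwise, $\Lambda$ is scaled to $\min(\Lambda)=1$. Then
$(y,y')\le\frac12$ for $y\ne y'$ in $Y$, and
$$r:=\min(\Lambda^*)=\gamma(\Lambda)\gamma(\Lambda^*)\le\gamma_n^2 .$$

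We use two results on the Hermite constant. By Cohn and Kumar \cite{Kumar},
$\gamma_{24}=4$, and up to similarity only the Leech lattice attains this value.
Secondly we use the linear programming bound of Cohn and Elkies \cite{Elkies},
computed in \cite{ACHLT} and tabulated for all $n\le48$ in \cite{table}. A bound
$\Delta$ for the packing density gives $\gamma_n\le4(\Delta/v_n)^{2/n}$, where
$v_n$ is the volume of the unit ball. The tabulated values imply
$$\gamma_n<\frac{2n+21}{17}\qquad(n\le48).$$
In particular $\gamma_{26}<4.3$, and we have the following strict upper bounds
for $r$.
\begin{equation}\label{H}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
n & \le25 & 26 & \le31 & 32 & \le43 & 44,\ldots,48\\ \hline
r< & 18 & 19 & 24 & 25 & 40 & n\\ \hline
\end{array}
\end{equation}

\subsection{The design equations.}

Let $Y$ be a $t$-design and $0\ne\alpha\in\R^n$. Put $A:=(\alpha,\alpha)$. For
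$y\in Y$ write $\xi=\xi(y):=(y,\alpha)$, and let $\bar y:=y-\frac{\xi}{A}\alpha$ be
the projection of $y$ to $\alpha^\perp$. Then
\begin{equation}\label{proj}
(\bar y,\bar y)=1-\frac{\xi(y)^2}{A},\qquad
(\bar y,\bar y')\le\frac12-\frac{\xi(y)\xi(y')}{A}\quad(y\ne y').
\end{equation}
The moments of the sphere give, for $2j\le t$,
$$(D_{j})\qquad \sum_{x\in X}\xi^{2j}
=\frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}\,sA^j .$$
By $(D_1)$ all norms in $\Lambda^*$ are rational. The measure on the sphere is
invariant under the orthogonal group of $\alpha^\perp$. So for $u\in\alpha^\perp$
and a polynomial $f$ in one variable,
\begin{align}
\sum_{y\in Y}f(\xi)(\bar y,u)^i&=0 &&(i\mbox{ odd},\ \deg f+i\le t),\label{odd}\\
\sum_{y\in Y}f(\xi)(\bar y,u)^2&=\frac{(u,u)}{n-1}\sum_{y\in Y}f(\xi)(\bar y,\bar y)
&&(\deg f+2\le t).\label{even}
\end{align}
We use (\ref{odd}) for odd $f$ and (\ref{even}) for even $f$ with $f(0)=0$.
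The vectors $y$ and $-y$ then contribute equally, so one may sum over $\xi>0$ only.

Put
$$f_j(\xi):=\xi\prod_{i=1}^{j-1}(\xi^2-i^2),\qquad
p_j(\xi):=\xi f_j(\xi)=\frac{(2j)!}{2}
\left(\binom{\xi+j}{2j}+\binom{\xi+j-1}{2j}\right).$$
For $\xi\in\Z$ the value $p_j(\xi)$ is a nonnegative multiple of $(2j)!/2$, and
it is zero exactly when $|\xi|<j$. Expanding $p_j$ we get, for $2j\le t$,
$$(P_j)\qquad \sum_{x\in X}p_j(\xi)=\frac{sA\,G_j(n,A)}{n(n+2)\cdots(n+2j-2)},$$
where
\begin{align*}
G_2(n,A)={}&3A-(n+2),\\
G_3(n,A)={}&15A^2-15(n+4)A+4(n+2)(n+4),\\
G_4(n,A)={}&105A^3-210(n+6)A^2+147(n+4)(n+6)A\\
&-36(n+2)(n+4)(n+6),\\
G_5(n,A)={}&945A^4-3150(n+8)A^3+4095(n+6)(n+8)A^2\\
&-2460(n+4)(n+6)(n+8)A+576(n+2)(n+4)(n+6)(n+8).
\end{align*}
On the unit sphere, $\xi$ has a density proportional to $(A-\xi^2)^{(n-3)/2}$.
Multiplying it by $A-\xi^2$ replaces $n$ by $n+2$. Hence, for $2j+2\le t$,
$$(Q_j)\qquad \sum_{x\in X}(A-\xi^2)p_j(\xi)
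\ \mbox{ is a positive multiple of }\ G_j(n+2,A).$$

\begin{lemma}\label{roots}
Consider $G_j(n,A)$ as a polynomial in $A$.
\begin{itemize}
\item[(i)] Let $j\in\{4,5\}$. If a prime $p\ge11$ divides $n+2j-2$ exactly once,
then $G_j(n,A)$ has no rational zero.
\item[(ii)] $G_4(n,A)$ has no rational zero for $27\le n\le32$, and
$$G_4(26,A)=105(A-16)(A-24)^2 .$$
\item[(iii)] $G_5(n,A)$ has no rational zero for $33\le n\le47$. The only rational
zero of $G_5(48,A)$ is $48$.
\end{itemize}
\end{lemma}

\bew
(i) The polynomial is Eisenstein at $p$.

(ii) Part (i) covers $n=31$. For $n=27,28,30,32$ the reciprocal polynomial is
Eisenstein at 7. Finally
$G_4(29,A)/105=A^3-70A^2+1617A-12276$ has no zero modulo 5.

(iii) Part (i) covers $n=33,35,36,38,39,43,44,45,47$.
For $n=34$ and $n=37$ we have $G_5/5\equiv4A^4+3\pmod5$, which has no zero.
For $n=40$ the reciprocal polynomial is Eisenstein at 5.
The polynomial $G_5(41,A)/7$ is Eisenstein at 7, and $G_5(42,A)/5$ is Eisenstein
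at 5. Next,
$$G_5(46,A)/135=7A^4-1260A^3+85176A^2-2558400A+28753920$$
is congruent to $A^2(2A^2+1)$ modulo 5, so a rational zero has numerator divisible
by 5. Then every term except the last is divisible by 25, which is impossible.
Finally
\begin{equation}\label{G48}
G_5(48,A)=315(A-48)(3A^3-416A^2+19344A-299520),
\end{equation}
and the cubic factor is Eisenstein at 13.
\eb

\subsection{Short vectors of the dual lattice.}

\begin{definition}
For $0\ne\alpha\in\Lambda^*$ put $N_i:=\{y\in Y\mid(y,\alpha)=i\}$. The
{\sf height} of $\alpha$ is the largest integer $K$ with $N_K\ne\emptyset$. We call
$\alpha$ {\sf aligned} if $\alpha=Kx$ for some $x\in Y$.
\end{definition}

A 2-design spans $\R^n$, so in our situation $1\le K\le\sqrt A$. For strongly
perfect lattices, \cite{dim12} exploits that the vectors of $N_2$ sum to a
multiple of $\alpha$ when $K\le2$. The next lemma combines relations of this kind
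with the angle condition between different sets $N_i$.

\begin{lemma}\label{key}
Let $Y$ be a $2k$-design, $k\ge2$. Let $0\neq\alpha\in\Lambda^*$ have norm $A$ and
height $K$, and assume that $\alpha$ is not aligned.
\begin{itemize}
\item[(i)] If $K<k$, then $A\ge2K^2$.
\item[(ii)] If $K\ge k$, then $A\ge2k(k-1)$.
\end{itemize}
\end{lemma}

\bew
Suppose that the inequality fails. In both cases $A<2K^2$. Fix $x\in N_K$, and put
$u:=\bar x\ne0$ and $h:=\min(K,k-1)$.

We claim that $N_i=\emptyset$ for $h\le i<K$. In case (i) there is no such $i$.
In case (ii), every $y\in N_i$ with $k-1\le i<K$ satisfies
$$(\bar y,u)\le\frac12-\frac{k(k-1)}{A}<0$$
by (\ref{proj}). The odd polynomial $f=(K^2-\xi^2)f_{k-1}(\xi)$ has degree $2k-1$.
It is positive at these $i$ and vanishes at the other integers from $0$ to $K$.
So if such a $y$ existed, the sum $\sum f(\xi)(\bar y,u)$ would be negative,
contradicting (\ref{odd}).

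Therefore $f_h(\xi)$ vanishes on $Y$ except on $\pm N_K$. Its degree is at most
$2k-3$, so (\ref{odd}) gives
$$\sum_{y\in N_K}(\bar y,u)=\sum_{y\in N_K}(\bar y,u)^3=0 .$$
For $y\in N_K$ with $y\ne x$ put $a_y:=-(\bar y,u)/(u,u)$. Then $a_y>0$ by
(\ref{proj}), and $a_y\le1$ because $\bar y$ and $u$ have the same length. The two
relations read $\sum a_y=\sum a_y^3=1$. Hence there is exactly one such $y$, and
$\bar y=-u$. As $n\ge3$, there is a vector $v\ne0$ orthogonal to $\alpha$ and $u$.
Apply (\ref{even}) to $p_h$ and $v$. The left side is zero and the right side is
positive, a contradiction.
\eb

\begin{lemma}\label{five}
Let $Y$ be an $8$-design, $0\ne\alpha\in\Lambda^*$ and $c\in\{2,3\}$. If
$\xi(y)\in\{0,\pm1,\pm c\}$ for all $y\in Y$, then $c=2$, $n=26$ and $A=16$.
\end{lemma}

\bew
The polynomial $\xi(\xi^2-1)(\xi^2-c^2)$ vanishes on the 9-design $Y$. So on the
sphere it is orthogonal to all polynomials in $\xi$ of degree $\le4$. It is
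therefore the monic Gegenbauer polynomial
$$\xi^5-\frac{10A}{n+6}\,\xi^3+\frac{15A^2}{(n+4)(n+6)}\,\xi .$$
This gives $10A=(1+c^2)(n+6)$ and $3(1+c^2)^2(n+6)=20c^2(n+4)$. For $c=3$ there is
no positive solution $n$. For $c=2$ we get $n=26$ and $A=16$.
\eb

\begin{lemma}\label{aligned}
Let $\alpha=Kx\in\Lambda^*$ be aligned.
\begin{itemize}
\item[(i)] If $Y$ is an $8$-design and $K\in\{3,4,5\}$, then $K=4$ and $n=24$.
\item[(ii)] If $Y$ is a $10$-design and $K=6$, then $n=48$ and $s=26208000$.
\item[(iii)] If $Y$ is a $12$-design, then $K\notin\{4,6\}$.
\end{itemize}
\end{lemma}

\bew
We have $A=K^2$, and $|\xi(y)|\le K/2$ for $y\ne\pm x$.

(i) Lemma \ref{five} excludes $K=3$. For $K=4,5$ the function
$(A-\xi^2)p_3(\xi)$ vanishes on $Y$, so $G_3(n+2,K^2)=0$ by $(Q_3)$. Now
$$G_3(n+2,25)=4n^2-335n+7221>0,\qquad G_3(n+2,16)=4(n-24)(n-26).$$
The case $n=26$ contradicts $(P_3)$, because $G_3(26,16)=0$ while $p_3(4)>0$.

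(ii) In the same way $(Q_4)$ gives
$$0=G_4(n+2,36)=-36(n-48)(n^2-81n+1718),$$
so $n=48$. Since $G_4(48,36)=7776$, equation $(P_4)$ reads
$1088640=p_4(6)=\frac{27}{650}s$.

(iii) By (i), (ii) and $(Q_5)$ we would have $G_5(26,16)=0$ or $G_5(50,36)=0$.
This contradicts Lemma \ref{roots} (i) with $p=17$ or $p=29$.
\eb

If an integral lattice of minimum $m$ is rescaled to minimum 1, then $mx$ is an
aligned dual vector of height $m$ for every minimal vector $x$. So Lemma
\ref{aligned} applies to such lattices with $K=m$. For them its conclusions are
known, see \cite{Martinet,Nossek}.

\subsection{Two facts on lattices.}

The first fact is a variant of a lemma in \cite{dim12}.

\begin{lemma}\label{index}
Let $p$ be an odd prime and $\Gamma$ a lattice whose norms are $p$-integral
rational numbers. If some residue class modulo $p$ contains no norm, then the
vectors of norm divisible by $p$ form a sublattice of index at most $p$.
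\end{lemma}

\bew
A quadratic form of rank $\ge2$ over $\F_p$ takes all values. So the form on
$\Gamma/p\Gamma$ has rank at most 1, and its zeros form a subspace of codimension
at most 1.
\eb

The second is Venkov's argument from \cite{V}, applied to all cosets of a lattice
in its dual at once.

\begin{lemma}\label{theta}
Let $\Gamma$ be an even lattice of even dimension $n$, and put
$\mu:=\min(\Gamma^*)$. Then $\Gamma_{\min}$ is a $t$-design for every
$t<6\mu-\frac n2$.
\end{lemma}

\bew
Let $P$ be a homogeneous harmonic polynomial of degree $j$ with $1\le j\le t$, and
put $w:=\frac n2+j$. For $v\in\Gamma^*/\Gamma$ let
$$\theta_v:=\sum_{y\in v+\Gamma}P(y)q^{(y,y)/2}.$$
The span of these series is stable under the weight $w$ action of ${\rm SL}_2(\Z)$,
and a normal subgroup of some finite index $d$ acts trivially on it
\cite[Chapter 3]{Ebeling}. As $P(0)=0$, every element of the span is
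$O(q^{\mu/2})$. So the product of the $d$ transforms of $\theta_0$ is a modular
form of weight $dw$ for ${\rm SL}_2(\Z)$ which vanishes at infinity to order at
least $d\mu/2>dw/12$. Such a form is zero, hence $\theta_0=0$. In particular $P$
sums to zero over $\Gamma_{\min}$.
\eb

\section{Strength 8.}

\begin{theorem}\label{main8}
Let $\Lambda$ be a lattice of dimension $2\le n\le32$ whose minimal vectors form
an $8$-design. Then $\Lambda$ is similar to the Leech lattice.
\end{theorem}

In this section $\Lambda$ is such a lattice, $\alpha$ is a minimal vector of
$\Lambda^*$, and $K$ is its height. Thus $A=r$.

\subsection{The possible cases.}

\begin{proposition}\label{poss}
One of the following holds.
\begin{itemize}
\item[(a)] $n=24$ and $r=16$.
\item[(b)] $n=26$, $r=16$ and $K\le2$.
\item[(c)] $n=32$, $24\le r<25$ and $K=4$.
\end{itemize}
\end{proposition}

\bew
By (\ref{H}) we have $r<25$, so $K\le4$. If $K\le2$, Lemma \ref{five} gives (b).
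If $K\ge3$ and $\alpha$ is aligned, Lemma \ref{aligned} gives (a).

Now let $\alpha$ not be aligned. If $K=3$, then $r\ge18$ by Lemma \ref{key}. By
(\ref{H}), either $n\ge27$, or $n=26$ and $r<19$. But $G_4(n,r)=0$ by $(P_4)$,
which contradicts Lemma \ref{roots} (ii). If $K=4$, then $r\ge24$ by Lemma
\ref{key}, and (\ref{H}) gives (c).
\eb

In case (a) we have $\gamma(\Lambda)\gamma(\Lambda^*)=\gamma_{24}^2$. Hence
$\gamma(\Lambda)=\gamma_{24}$, and $\Lambda$ is similar to the Leech lattice by
\cite{Kumar}. It remains to exclude (b) and (c).

\subsection{The case $n=26$.}

Assume that (b) holds.

\begin{lemma}\label{sbound}
We have $s=273s_1$ for an integer $s_1\le870$.
\end{lemma}

\bew
Equation $(P_2)$ gives $|N_2|=10s/273$. So $s=273s_1$ and $|N_2|=10s_1$ with
$s_1\in\Z$.

The polynomial $(\xi+2)f_2(\xi)$ has degree 4 and vanishes on $Y$ except on $N_2$.
Multiply it by a harmonic polynomial in $\bar y$ of degree between 1 and 5 and sum
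over the 9-design $Y$. This shows that the vectors $\bar y$ with $y\in N_2$ form a
5-design in the 25-dimensional space $\alpha^\perp$. They have norm $\frac34$.

For $y,y'\in N_2$ put $z:=4(\bar y,\bar y')$, which is three times the cosine of
their angle. Then $z=3$ if $y=y'$, and $-3\le z\le1$ otherwise, by (\ref{proj}).
The polynomial
$$F(z):=(z+3)(z+1)^2z^2(z-1)=z^6+4z^5+2z^4-4z^3-3z^2$$
is $\le0$ on $[-3,1]$, and $F(3)=1728$. On the sphere in $\alpha^\perp$ the means
of $z^2,z^4,z^6$ are $\frac9{25},\frac9{25},\frac{81}{145}$. So the mean of $F$ is
$\frac{144}{725}$.

We now use the method of \cite{DGS}. Expand $F$ in Gegenbauer polynomials and sum
over $N_2\times N_2$. Degrees 1 to 5 contribute zero. Degree 6 has a positive
coefficient and contributes a nonnegative amount. Therefore
$$\frac{144}{725}|N_2|^2\le\sum_{y,y'\in N_2}F(z)\le1728\,|N_2| ,$$
that is, $|N_2|\le8700$.
\eb

\begin{lemma}\label{norms26}
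All norms in $\Lambda^*$ lie in $8\Z$.
\end{lemma}

\bew
Let $B$ be the norm of a vector of $\Lambda^*$. The values of $p_4$ are divisible
by $20160$, so $(P_4)$ and Lemma \ref{roots} (ii) give
\begin{equation}\label{int26}
\frac{s_1\,B(B-16)(B-24)^2}{2^{15}\cdot3\cdot5}\in\Z .
\end{equation}
Let $v_p$ be the $p$-adic valuation. If $p$ is odd and $v_p(B)=-e<0$, then
$v_p(s_1)\ge4e+v_p(15)$. As $s_1\le870$, this forces $p=3$, $e=1$ and
$243\mid s_1$. If $v_2(B)=e\le2$, then $v_2(s_1)\ge15-4e$, which forces $e=2$ and
$128\mid s_1$. These two divisibilities cannot hold together. So if the lemma
fails, we are in one of two situations.
\begin{itemize}
\item $243\mid s_1$, and all norms lie in $\frac83\Z$. Then $p:=5$ does not divide
$s_1$. Put $\lambda:=\frac{20}3$.
\item $128\mid s_1$, and all norms lie in $4\Z$. Then some $p\in\{3,5\}$ does not
divide $s_1$. Put $\lambda:=2p$.
\end{itemize}
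In both situations (\ref{int26}) shows that no norm is congruent to 2 modulo $p$.
By Lemma \ref{index}, $\Lambda^*$ has a sublattice $M$ of index at most 5 whose
norms lie in $2\lambda\Z$. Then $\lambda^{-1/2}M$ is integral and $\lambda\ge6$,
so
$$6^{26}\le\det(M)\le25\det(\Lambda^*)=25\,\gamma(\Lambda)^{26}<25\cdot4.3^{26}.$$
This is false.
\eb

\begin{proposition}
Case (b) of Proposition \ref{poss} does not occur.
\end{proposition}

\bew
By Lemma \ref{norms26} the lattice $\Gamma:=\frac12\Lambda^*$ is even. Both
$\Gamma$ and $\Gamma^*=2\Lambda$ have minimum 4. By Lemma \ref{theta},
$\Gamma_{\min}$ is a 10-design. Lemma \ref{aligned} (i), applied to $\Gamma$, now
gives $n=24$, a contradiction.
\eb

\subsection{The case $n=32$.}

\begin{proposition}
Case (c) of Proposition \ref{poss} does not occur.
\end{proposition}

\bew
Put $n_i:=|N_i|$. We derive incompatible bounds for $n_3/n_4$.
Write $r=24+\varepsilon$ with $0\le\varepsilon<1$. Then
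\begin{align*}
G_3(32,r)&=576+180\varepsilon+15\varepsilon^2\ge576,\\
G_4(32,r)&=6912-504\varepsilon-420\varepsilon^2+105\varepsilon^3\le6912 .
\end{align*}
The left sides of $(P_3)$ and $(P_4)$ are $360(n_3+8n_4)$ and $20160\,n_4$.
Therefore
$$\frac{n_3+8n_4}{n_4}=56\cdot38\cdot\frac{G_3(32,r)}{G_4(32,r)}>177,
\qquad\mbox{so }\ n_3>169\,n_4 .$$

Put $\rho:=1-\frac{16}r\in[\frac13,\frac9{25})$ and
$\delta:=\frac12-\frac{12}r\in[0,\frac1{50})$. The vectors $\bar x$ with $x\in N_4$
have norm $\rho$, and their mutual scalar products are less than $-\frac7{50}$.
They sum to zero, by (\ref{odd}) with $f=f_4$. Hence
$\frac7{50}(n_4-1)<\frac9{25}$, and $n_4\le3$.

Let $y\in N_3$. The numbers $\delta-(\bar y,\bar x)$ with $x\in N_4$ are
nonnegative by (\ref{proj}), and their sum is $n_4\delta$. So the sum of their
squares is at most $n_4^2\delta^2$. This means that
$$\sum_{x\in N_4}(\bar y,\bar x)^2\le n_4(n_4-1)\delta^2\le2n_4\delta^2 .$$
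For $x\in N_4$, equation (\ref{even}) with $f=p_3$ and $u=\bar x$ reads
$$\sum_{y\in N_3}(\bar y,\bar x)^2+8\sum_{y\in N_4}(\bar y,\bar x)^2
=\frac\rho{31}\Big(n_3\big(1-\tfrac9r\big)+8n_4\rho\Big)\ge\frac5{248}\,\rho\,n_3 .$$
Averaging over $x$ gives $2n_3\delta^2+8n_4\rho^2\ge\frac5{248}\rho\,n_3$. After
division by $\rho$ we obtain
$$\Big(\frac5{248}-\frac3{1250}\Big)n_3\le\frac{72}{25}\,n_4,
\qquad\mbox{so }\ n_3<163\,n_4 .$$
This contradicts the first bound.
\eb

The proof of Theorem \ref{main8} is complete.

\section{Strength 10.}

\begin{theorem}\label{main10}
Let $\Lambda$ be a lattice of dimension $2\le n\le48$. Its minimal vectors form a
$10$-design if and only if $\Lambda$ is similar to the Leech lattice or to an even
unimodular lattice of dimension $48$ and minimum $6$.
\end{theorem}

These lattices give 11-designs by Venkov's theorem, which is the unimodular case
of Lemma \ref{theta}. For the converse, Theorem \ref{main8} allows us to assume
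that $33\le n\le48$. Let $Y$ be a 10-design.

\subsection{Dimension and kissing number.}

\begin{lemma}\label{r40}
We have $r<40$.
\end{lemma}

\bew
By (\ref{H}) we may assume that $44\le n\le48$ and $r<n$. For these $n$ the
polynomial $G_5(n,A)$ is convex in $A$, since its second derivative is
$$315\big(6A-5(n+8)\big)^2+315(n+8)(n-44).$$
We have
$$G_5(n,n)=6(n-1)(n-24)(n-32)(n-48)\le0 ,$$
and the values $G_5(n,40)$ for $n=44,\ldots,48$ are
$$-2419200,\quad-2723616,\quad-2764800,\quad-2435040,\quad-1612800 .$$
So $G_5(n,A)<0$ for $40\le A<n$. But $G_5(n,r)\ge0$ by $(P_5)$.
\eb

\begin{proposition}\label{n48}
We have $n=48$, $r=36$ and $s=26208000$.
\end{proposition}

\bew
Let $\alpha$ be a minimal vector of $\Lambda^*$, of height $K$. If $K\le4$, then
$G_5(n,r)=0$ by $(P_5)$. This contradicts Lemmas \ref{roots} (iii) and \ref{r40}.
Hence $K\ge5$. Since $r<40$, Lemma \ref{key} with $k=5$ shows that $\alpha$ is
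aligned. So $r=K^2$ and $K\in\{5,6\}$. Now apply Lemma \ref{aligned}.
\eb

\subsection{The case $n=48$.}

We rescale $\Lambda$ to minimum 6. Then $\Gamma:=\Lambda^*$ also has minimum 6. Let
$L\subseteq\Lambda$ be the lattice generated by $Y$, so that $\Gamma\subseteq L^*$.

\begin{lemma}\label{even48}
The lattice $L^*$ is even.
\end{lemma}

\bew
Let $\beta\in L^*$ have norm $B$. Its scalar products with $Y$ are integers, and
the design equations hold for $\beta$ with $A=6B$. So $B\in\Q$ by $(D_1)$.
Equation $(D_5)$ gives
$$2^2\cdot3^6\cdot5^2\cdot7\cdot B^5\in\Z ,$$
hence $3B\in\Z$. The values of $p_5$ are divisible by $1814400$, so $(P_5)$ and
(\ref{G48}) give
$$9B^5-280B^4+3276B^3-17056B^2+33280B\in32\Z .$$
If $B\notin\Z$, then the second term has 3-adic valuation $-4$ and all other terms
have larger valuation. This is impossible. If $B$ is an odd integer, then the sum
is odd. Therefore $B\in2\Z$.
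\eb

\begin{proposition}
The lattice $\Lambda$ is even and unimodular.
\end{proposition}

\bew
By Lemma \ref{even48} the lattice $\Gamma$ is even. In particular
$\Gamma\subseteq\Lambda$ and $\Gamma_{\min}\subseteq Y$. Since $\min(\Gamma^*)=6$,
Lemma \ref{theta} shows that $\Gamma_{\min}$ is an 11-design. Lemma
\ref{aligned} (ii), applied to $\Gamma$, gives $|\Gamma_{\min}|=2\cdot26208000$.
This equals $|Y|$ by Proposition \ref{n48}. So $Y=\Gamma_{\min}$, and
$$L\subseteq\Gamma\subseteq L^*\subseteq L ,$$
where the last inclusion holds because $L^*$ is integral. Thus $\Gamma=L=L^*$ and
$\Lambda=\Gamma^*=\Gamma$.
\eb

This proves Theorem \ref{main10}. The lattices in that theorem are integral of
minimum 4 or 6, so Lemma \ref{aligned} (iii) gives the following.

\begin{corollary}\label{no12}
The minimal vectors of a lattice of dimension $2\le n\le48$ never form a
$12$-design.
\end{corollary}

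\section{Higher dimensions.}

In large dimensions the bound $r\le\gamma_n^2$ is too weak to apply Lemma
\ref{key} with fixed $k$. The integrality of the design equations still limits the
strength.

\begin{proposition}\label{large}
If the minimal vectors of a lattice $\Lambda\subset\R^n$ form a $2k$-design with
$k\ge1$, then $k!<8^k4^{n+1}$. In particular their strength is at most
$(4\log2+o(1))\,n/\log n$.
\end{proposition}

\bew
Let $\min(\Lambda)=1$, and let $2\lambda>0$ generate the subgroup of $\Q$ spanned
by the norms of $\Lambda^*$. Then $\lambda^{-1/2}\Lambda^*$ is integral. So
$\lambda\le\gamma(\Lambda)\le n$, by Minkowski's bound.

For $\alpha\in\Lambda^*$ of norm $A$ consider the integral matrix with entries
$$\sum_{y\in Y}\binom{\xi}{i}\binom{\xi}{j},\qquad 0\le i,j\le k .$$
Let $\eta_j>0$ be the mean square of the monic orthogonal polynomial of degree $j$
for the distribution of one coordinate on the unit sphere. By the design property
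the determinant of the matrix is
$$|Y|^{k+1}\prod_{j=0}^k\frac{A^j\eta_j}{(j!)^2}.$$
The integers $A/2\lambda$ have greatest common divisor 1. So this expression is
still a positive integer when $A$ is replaced by $2\lambda$. Moreover $\eta_j$ is
at most the $2j$-th moment of a coordinate, so $\eta_j\le2^jj!/n^j$. Using
$j!\,(k-j)!\ge k!/2^k$ we obtain
$$1\le|Y|^{k+1}\prod_{j=0}^k\frac{4^j}{j!}
\le\Big(\frac{8^k|Y|^2}{k!}\Big)^{(k+1)/2}.$$
Finally $|Y|<2^{n+1}$, because the vectors of $X$ lie in distinct nonzero classes
of $\Lambda/2\Lambda$.
\eb

\end{document}
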